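\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\name}{\operatorname{name}}
\newcommand{\flag}{\operatorname{flag}}
\newcommand{\YES}{\mathrm{YES}}
\newcommand{\NO}{\mathrm{NO}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{An Optimal Sublinear Time Algorithm for Testing Associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of testing associativity. Given query access to the table of an arbitrary binary operation on $n$ elements, a tester must accept if the operation is associative, and reject if at least $\epsilon n^2$ entries have to be changed to make it associative.

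We give a nonadaptive tester with one-sided error that runs in time $O(\min\{n^{3/2}/\sqrt\epsilon,\,n^2\})$. Earlier subquadratic testers either assume that the operation is cancellative or test for a group structure. The same running time suffices for monoids, commutative semigroups, commutative monoids and semilattices.

We then prove a matching lower bound. For every $\epsilon$ below an absolute constant, testing semigroups or monoids takes $\Omega(\min\{n^{3/2}/\sqrt\epsilon,\,n^2\})$ queries, even with adaptivity and two-sided error, in both the Hamming distance and the edit distance. In particular, the associative law alone is polynomially harder to test than all the group axioms together.
\end{abstract}

\section{Introduction}

Let $*$ be a binary operation on a set $S$ of size $n$, given by its $n\times n$ table. Is $*$ associative? Trying all triples takes time $O(n^3)$. Rajagopalan and Schulman~\cite{RS00} found a randomized algorithm that runs in time $O(n^2)$, which is optimal. Exact verification of groups and of other identities is studied in~\cite{EGKK24,Dudek26}.

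We consider the same question in the framework of property testing~\cite{BLR93,RS96}. The magma $(S,*)$ is \emph{$\epsilon$-far} from a class if every operation on $S$ that belongs to the class differs from $*$ in at least $\epsilon n^2$ cells. A \emph{tester} knows $S$ and $\epsilon\in(0,1]$ and queries cells of the table at unit cost. This is the fully specified model of~\cite{Bshouty26}. The tester must accept members of the class and reject $\epsilon$-far tables, each with probability at least $2/3$. It is \emph{one-sided} if it always accepts members.

Erg\"un, Kannan, Kumar, Rubinfeld and Viswanathan~\cite{EKKRV00} began the study of this problem. For constant $\epsilon$, they tested associativity in time $\tilde O(n)$ under the promise that $*$ is cancellative. They also tested associativity and cancellativity together, that is, the property of being a group, in time $\tilde O(n^{3/2})$. Goldreich and Tauber~\cite{GT23} improved the bound for groups to $\tilde O(n/\epsilon)$, and Bshouty~\cite{Bshouty26} obtained $\tilde O(\sqrt n+1/\epsilon)$ for abelian groups. In the edit distance, Friedl, Ivanyos and Santha~\cite{FIS05} tested abelian groups with polylogarithmically many queries. Polynomial lower bounds for subclasses of abelian groups appear in~\cite{LY11,Bshouty26}; for constant $\epsilon$, none of them exceeds $\sqrt n$.

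All these testers rely on cancellation, which a semigroup need not have. To our knowledge, no tester with $o(n^2)$ queries, and no superlinear lower bound, was known for associativity itself when $\epsilon$ is constant. We settle the problem up to a constant factor in both parameters.

\begin{theorem}\label{upper}
Associativity has a nonadaptive one-sided tester that runs in time
\[O\bigl(\min\{n^{3/2}/\sqrt\epsilon,\ n^2\}\bigr).\]
\end{theorem}

The method applies to several subclasses.

\begin{theorem}\label{sub}
Monoids, commutative semigroups, commutative monoids and semilattices have one-sided testers that run in time $O(\min\{n^{3/2}/\sqrt\epsilon,\,n^2\})$.
\end{theorem}

Most of the paper is devoted to the matching lower bound.

\begin{theorem}\label{lower}
There are constants $\epsilon_0>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and $0<\epsilon\le\epsilon_0$. Suppose an adaptive algorithm accepts every monoid of size $n$ and rejects every table of size $n$ that is $\epsilon$-far from all semigroups, each with probability at least $2/3$. Then it makes
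\[\Omega\bigl(\min\{n^{3/2}/\sqrt\epsilon,\ n^2\}\bigr)\]
queries. The same holds for the edit distance.
\end{theorem}

Thus neither adaptivity nor two-sided error helps in testing associativity. For small constant $\epsilon$, semigroups need $\Theta(n^{3/2})$ queries, whereas $\tilde O(n)$ suffice for groups. We have not optimized the constants in Theorem~\ref{lower}, and our $\epsilon_0$ is very small.

Section~\ref{tech} explains the ideas and their sources. Section~\ref{prelim} proves the algebraic facts behind the tester. Sections~\ref{tester}, \ref{subclasses} and~\ref{lb} prove the three theorems in turn.

\section{Our Technique}\label{tech}

\subsection{The Upper Bound}
Associativity says that every left multiplication $x\mapsto u*x$ commutes with every right multiplication $x\mapsto x*v$. For a given pair $(u,v)$, this can be checked from one row and one column. We show that if it holds for all $u,v$ in a set $Z$, then some semigroup on $S$ agrees with $*$ on $Z\times Z$. The set $Z$ need not be closed under $*$.

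Consequently, an $\epsilon$-far table has a matching of $\Omega(\epsilon n)$ failing pairs, and $O(\sqrt{n/\epsilon})$ random rows and columns contain one of them. We check all sampled pairs at once by the method of Rajagopalan and Schulman~\cite{RS00}.

The criterion is a relative of Light's test~\cite{CP61}, which restricts the middle variable to a generating set. Recovering a semigroup from the left and right actions of its generators is familiar from computational semigroup theory~\cite{FP97}.

\subsection{The Lower Bound}
We begin with a search problem. Each cell $(b,c)$ of one matrix may point to a column $e$ of a second matrix $H$. The question is whether some pointer leads to a nonzero column. For constant $\epsilon$, the offending pointers are hidden among about $\sqrt n$ times as many harmless ones, and inspecting a column costs about $n$ queries. This gives the bound $n^{3/2}$. If $b*c=e$ and $a*e=H(a,e)$, an offending pointer becomes a failure of associativity.

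Such a failure can be repaired by changing a single cell, so this does not yet give a lower bound for testing. We therefore encode the rows of both matrices with a Tanner code on an expander~\cite{Tanner81,SS96}, and express the constraints of the code as further instances of the associative law. The encoding is random, and $q$ queries to it reveal no more than $O(q)$ queries to the matrices. Ben-Sasson, Harsha and Raskhodnikova~\cite{BHR05} used random low-density codes for testing lower bounds, and encodings that hide the message from few queries appear in~\cite{DGR99,ISVW13}.

The remaining difficulty is that the constraints are themselves part of the table. A nearby semigroup may alter them, or reuse an element as an illegal code symbol. We show that each alteration uses up an element whose row or column is heavily changed, and that $r$ such elements cannot repair many more than $r$ failures.

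\section{Semigroups and Preliminary Results}\label{prelim}

A \emph{semigroup} is a set with an associative operation. A \emph{monoid} is a semigroup with an identity. A \emph{semilattice} is a commutative semigroup in which every element is idempotent.

\begin{lemma}\label{extend}
Let $(T,\circ)$ be a semigroup and let $S\supseteq T$ be finite. Then $\circ$ extends to an associative operation on $S$. The extension preserves commutativity, idempotency and the existence of an identity.
\end{lemma}
\begin{proof}
Add the elements of $S\setminus T$ one at a time. When $z$ is added, put $z\circ x=x\circ z=z$ for all current elements $x$, including $z$. Each step preserves the stated properties.
\end{proof}

Call $(u,v)\in S^2$ a \emph{bad pair} if $(u*x)*v\ne u*(x*v)$ for some $x\in S$.

\begin{lemma}\label{repair}
Let $Z\subseteq S$ be nonempty, and suppose $Z\times Z$ contains no bad pair. Then there is a semigroup $(T,\circ)$ generated by $Z$, with $Z\subseteq T\subseteq S$, such that $u\circ v=u*v$ for all $u,v\in Z$.
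\end{lemma}
\begin{proof}
For a nonempty word $w=w_1\cdots w_k$ over $Z$, let
\[[w]=(\cdots((w_1*w_2)*w_3)\cdots)*w_k\in S.\]
By definition, $[wv]=[w]*v$ for $v\in Z$. We claim that also $[uw]=u*[w]$ for $u\in Z$. This is clear if $w$ is a letter. If it holds for $w$, then, since $(u,v)$ is not bad,
\[[uwv]=(u*[w])*v=u*([w]*v)=u*[wv].\]
The claim follows by induction.

Hence $[w]=[w']$ implies $[uw]=[uw']$ and $[wv]=[w'v]$ for all $u,v\in Z$. So equality of values is a congruence on the free semigroup over $Z$. Its quotient is the set $T$ of all values $[w]$, with the operation $[w]\circ[w']=[ww']$.
\end{proof}

\begin{lemma}\label{matching}
If $(S,*)$ is $\epsilon$-far from all semigroups, then there are $k\ge\epsilon n/4$ bad pairs $(u_1,v_1),\ldots,(u_k,v_k)$ in which the $u_i$ are distinct and the $v_i$ are distinct.
\end{lemma}
\begin{proof}
Take a maximal such family, and let $Z$ be the set of elements that do not occur in it. Then $|S\setminus Z|\le2k$, and $Z\times Z$ contains no bad pair. If $Z$ is empty, then $k\ge n/2$. Otherwise Lemmas~\ref{repair} and~\ref{extend} give a semigroup on $S$ that differs from $*$ in at most $4kn$ cells. Hence $4kn\ge\epsilon n^2$.
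\end{proof}

\section{A One-Sided Tester for Semigroups}\label{tester}

In this section we prove Theorem~\ref{upper}.

\subsection{The Tester}
Let $\F_2[S]$ be the vector space over $\F_2$ with basis $S$, and extend $*$ to it bilinearly. The tester is Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{Tester for Semigroups}\label{alg}
\begin{algorithmic}[1]
\STATE Let $p=\min\{1,4/\sqrt{\epsilon n}\}$.
\STATE Choose $X,Y\subseteq S$ by putting each element in each set independently with probability $p$.
\STATE\label{big} \textbf{if} $|X|+|Y|>40pn$ \textbf{then} Accept.
\STATE Query all cells in $X\times S$ and $S\times Y$.
\FOR{$20$ rounds}
\STATE Choose uniformly random $\alpha\in\F_2[X]$, $\xi\in\F_2[S]$ and $\beta\in\F_2[Y]$.
\STATE \textbf{if} $(\alpha*\xi)*\beta\ne\alpha*(\xi*\beta)$ \textbf{then} Reject.
\ENDFOR
\STATE Accept.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Correctness and Complexity}

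\noindent\textbf{Completeness:} If $*$ is associative, so is its bilinear extension, and the tester accepts.

\medskip
\noindent\textbf{Soundness:} Suppose $(S,*)$ is $\epsilon$-far from all semigroups. The pairs of Lemma~\ref{matching} lie in $X\times Y$ independently, each with probability $p^2$. All are missed with probability at most $(1-p^2)^{\epsilon n/4}\le\exp(-4)$. By Markov's inequality, step~\ref{big} accepts with probability at most $1/20$.

If $X\times Y$ contains a bad pair, then the trilinear map $(\alpha*\xi)*\beta-\alpha*(\xi*\beta)$ is nonzero. Fixing one argument at random leaves a nonzero map with probability at least $1/2$. So each round rejects with probability at least $1/8$. The tester therefore accepts with probability at most
\[\exp(-4)+1/20+(7/8)^{20}<1/3.\]

\noindent\textbf{Complexity:} Left multiplication of a vector by $\alpha$ uses only the rows in $X$ and takes time $O(n+|X|n)$. The same holds for right multiplication by $\beta$ and the columns in $Y$. The total time is $O(pn^2)$, and all queries are chosen in advance. This proves Theorem~\ref{upper}.

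\section{Testing Subclasses of Semigroups}\label{subclasses}

\begin{proof}[Proof of Theorem~\ref{sub}]
Add to Algorithm~\ref{alg} those of the following checks that the class requires.
\begin{enumerate}
\item \emph{Identity.} For distinct $u,v$, the value $u*v$ rules out at least one of them as an identity. So $n-1$ queries leave at most one candidate. Read its row and column, and reject unless an identity is found.
\item \emph{Idempotency.} Reject unless $u*u=u$ for all $u$.
\item \emph{Commutativity.} After step~\ref{big}, reject if $u*v\ne v*u$ for some $(u,v)\in X\times Y$.
\end{enumerate}
The running time is still $O(pn^2)$.

\medskip
\noindent\textbf{Completeness:} A member of the class passes every check.

\medskip
\noindent\textbf{Soundness:} Suppose the table is $\epsilon$-far from the class. We may assume that it passes the required checks among the first two. For the commutative classes, call $(u,v)$ bad also when $u*v\ne v*u$.

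Define $Z$ as in the proof of Lemma~\ref{matching}. The identity of $*$, if there is one, lies in no bad pair and so belongs to $Z$. The semigroup $T$ of Lemma~\ref{repair} is generated by $Z$ and agrees with $*$ on $Z\times Z$. An identity for the generators is an identity for $T$. If the generators commute, then $T$ is commutative, and if they are also idempotent, then $T$ is a semilattice. Thus $T$ and its extension to $S$ belong to the class.

It follows that Lemma~\ref{matching} holds for the class. The rest of the soundness proof is unchanged.
\end{proof}

\section{Lower Bounds}\label{lb}

In this section we prove Theorem~\ref{lower}. Let $\F$ be a finite field whose size $Q$ is a sufficiently large absolute constant, and let $L$ be the space of linear functionals on $\F^{14}$. For a large integer $t$, put
\[E=(\F^{14})^{t-1},\qquad \Sigma=\F^{14}\times E,\qquad h=|E|,\qquad N=|\Sigma|=Q^{14}h.\]
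Thus $h=\Theta(N)$ and $h\le N/50$. Elements of $E$ are called \emph{names}, and $\name(\tau,e)=e$ for $(\tau,e)\in\Sigma$. We write $\mathbf0$ and $\mathbf1$ for the all-zero and all-one vectors of $\F^{14}$. We often use the bound $\sum_{i\le j}\binom ki\le(3k/j)^j$ for $1\le j\le k$.

\subsection{The Code}

\begin{lemma}\label{code}
There are an $18$-regular bipartite multigraph on a set $V$ of $648N$ vertices, a set $I\subseteq V$ of size $N$, and a functional $\ell_{g,v}\in L$ for each edge $g$ and endpoint $v$, such that the code
\[\Code=\{x\in(\F^{14})^V:\ \ell_{g,u}(x_u)=\ell_{g,v}(x_v)\text{ for every edge }g=uv\}\]
has the following properties.
\begin{enumerate}
\item\label{mds} Any $14$ of the $18$ functionals at a vertex form a basis of $L$.
\item\label{sparse} Every set $X$ of at most $N/50$ vertices spans at most $2|X|$ edges.
\item\label{dual} Suppose $f_v\in L$ and $\sum_vf_v(x_v)=0$ for all $x\in\Code$. Then $P=\{v:f_v\ne0\}$ satisfies $|P|\ne1$ and $|P\cap I|\le19|P\setminus I|$.
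\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The graph.} Join two sides of size $M=324N$ by $18$ independent random perfect matchings. For $1\le j\le N/50$, the probability that some $j$ vertices span at least $2j$ edges is at most
\[\binom{2M}{j}\binom{18j}{2j}\Bigl(\frac jM\Bigr)^{2j}\le\Bigl(\frac{4374j}{M}\Bigr)^j\le0.27^j.\]
These bounds sum to less than $1$, so we can fix a graph that satisfies item~\ref{sparse}. In particular, two vertices are joined by at most four edges. Since $M=18^2N$, we can greedily choose a set $I$ of $N$ left vertices of which no two have a common neighbor.

\emph{The functionals.} Choose $\ell_1,\ldots,\ell_{18}\in L$ such that any $14$ are independent, for example from a Vandermonde matrix. For an edge $g$ of the $i$th matching, with left endpoint $u$ and right endpoint $v$, put
\[\ell_{g,u}=\ell_i,\qquad \ell_{g,v}=\gamma_g\ell_i,\]
where the $\gamma_g\in\F\setminus\{0\}$ are uniform and independent. Item~\ref{mds} holds.

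Call $\eta\in\F^{18}$ \emph{null} if $\sum_i\eta_i\ell_i=0$. There are $Q^4$ null vectors, and each nonzero one has at least $15$ nonzero entries. Given $U\subseteq V$ and null vectors $(\eta_v)_{v\in U}$, say that an edge $g=uv$ as above, with $u,v\in U$, \emph{cancels} if $\eta_{v,i}=-\gamma_g\eta_{u,i}\ne0$.

We can fix the $\gamma_g$ so that, for every $U$ and every choice of null vectors, at most $5|U|$ edges cancel. For $|U|\le N/50$ this follows from item~\ref{sparse}. Any $U$ spans at most $9|U|$ edges, which cancel independently, each with probability at most $1/(Q-1)$. So the probability of a failure for some larger $U$ is at most
\[2^{648N}\Bigl(\frac{2^9Q^4}{(Q-1)^5}\Bigr)^{N/50}<1\]
when $Q$ is a large enough constant.

\emph{Item~\ref{dual}.} A functional that vanishes on $\Code$ is a linear combination of the defining equations:
\[\sum_vf_v(x_v)=\sum_{g=uv}y_g\bigl(\ell_{g,u}(x_u)-\ell_{g,v}(x_v)\bigr).\]
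Call $g$ \emph{used} if $y_g\ne0$, and let $U$ be the set of vertices outside $P$ that meet a used edge. At each vertex of $U$, the coefficients of $\ell_1,\ldots,\ell_{18}$ form a nonzero null vector, so the vertex meets at least $15$ used edges. Every used edge inside $U$ cancels. Hence at least $15|U|-10|U|=5|U|$ used edges go from $U$ to $P$.

At most $4|U|$ of these edges end in $I$. Therefore $|U|\le18|P\setminus I|$. Each vertex of $P\cap I$ has a neighbor in $U\cup(P\setminus I)$, and these neighbors are distinct. This gives $|P\cap I|\le19|P\setminus I|$.

Finally, suppose $|P|=1$. At most $4|U|$ edges join $U$ to $P$, so $U$ is empty. But the vertex of $P$ meets a used edge, and the other endpoint of that edge lies in $U$. This is a contradiction.
\end{proof}

We need two consequences. The first confines the effect of damaged constraints. For $T\subseteq V$, call a set $X\subseteq V$ \emph{$T$-supported} if every vertex of $X\setminus T$ has at least five edges into $X$. If $|T|\le N/500$, let $\cl(T)$ be the union of all $T$-supported sets of size at most $N/100$. Otherwise let $\cl(T)=V$. In both cases $T\subseteq\cl(T)$.

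\begin{lemma}\label{closure}
For every $T\subseteq V$, we have $|\cl(T)|=O(|T|)$.
\end{lemma}
\begin{proof}
We may assume $|T|\le N/500$. If $X$ is $T$-supported and $|X|\le N/50$, then $5|X\setminus T|\le4|X|$ by item~\ref{sparse}. So $|X|\le5|T|\le N/100$. The union of two $T$-supported sets of size at most $N/100$ is $T$-supported and has size at most $N/50$, hence at most $5|T|$. By induction, $|\cl(T)|\le5|T|$.
\end{proof}

By item~\ref{dual}, the projections of $\Code$ to $(\F^{14})^I$ and to any single vertex are onto. A \emph{$t$-layer codeword} is an element of $\Sigma^V$ whose $t$ layers all lie in $\Code$. We apply functionals layer by layer, so $\ell(\sigma)\in\F^t$ for $\sigma\in\Sigma$. A \emph{random encoding} of a message $\mu\in\Sigma^I$ is a uniformly random $t$-layer codeword $x$ with $x|_I=\mu$. Its layers are independent given $\mu$. We encode one-layer messages $\mu\in(\F^{14})^I$ in the same way.

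\begin{lemma}\label{simulate}
An adaptive algorithm that reads $q$ symbols from independent random encodings of several messages can be simulated exactly by reading at most $40q$ symbols of the messages.
\end{lemma}
\begin{proof}
We construct sets $D(J)\subseteq I$, for $J\subseteq V$, such that $|D(J)|\le40|J|$, the sets increase with $J$, and the distribution of $x|_J$ depends only on $\mu|_{D(J)}$. This suffices. For each message, the simulator keeps the set $J$ of positions requested so far, including the current one. It reads $\mu$ on $D(J)$, and samples the answer conditioned on its earlier answers.

It is enough to treat one layer. Let $\Code_0=\{x\in\Code:x|_I=0\}$. The restriction $x|_J$ is uniform on a coset of $\Code_0|_J$. This coset is a linear function
\[G_J(\mu)=\sum_{i\in I}G_{J,i}(\mu_i)\ \in\ (\F^{14})^J/(\Code_0|_J)\]
of the message. Put $D(J)=\{i:G_{J,i}\ne0\}$. If $J\subseteq J'$, then $G_J$ factors through $G_{J'}$, so $D(J)\subseteq D(J')$.

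For each $i\in D(J)$, a random functional $\psi$ on the quotient satisfies $\psi G_{J,i}\ne0$ with probability at least $1/2$. Fix $\psi$ for which this holds for at least half of $D(J)$. The relation
\[\psi(x|_J)-\sum_{i\in I}\psi G_{J,i}(x_i)=0\]
holds on $\Code$. Its support $P$ satisfies $P\setminus I\subseteq J$ and $|P\cap I|\ge|D(J)|/2-|J|$. Item~\ref{dual} of Lemma~\ref{code} now gives $|D(J)|\le40|J|$.
\end{proof}

\subsection{A Hard Search Problem}

Let $A$ and $B$ be sets of size $N$. Let $C_0$ be a large constant, chosen in Lemma~\ref{far}. Fix an integer $s$ with
\[C_0\sqrt N\le s\le N/C_0,\qquad\text{and put}\quad m=N^2/s^2.\]
Then $C_0^2\le m\le N/C_0^2$. Make the following choices independently.
\begin{enumerate}
\item Each $e\in E$ gets a \emph{rate} $p_e$, uniform in $\{1/s,\ 1/s^2,\ 0\}$.
\item Each $(b,c)\in B\times I$ gets a uniform $\name(b,c)\in E$ and a uniform $\omega(b,c)\in[0,1)$.
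\item Each $(a,e)\in A\times E$ gets a bit $\xi(a,e)$ that equals $1$ with probability $1/N$.
\end{enumerate}
Put $\flag(b,c)=1$ if $\omega(b,c)<p_{\name(b,c)}$, and $\flag(b,c)=0$ otherwise. In the distribution $\YES$, a name is \emph{marked} if its rate is $0$. In the distribution $\NO$, it is marked if its rate is $1/s^2$. In both, put $H(a,e)=\xi(a,e)$ if $e$ is marked, and $H(a,e)=0$ otherwise.

The \emph{instance} is $(\name,\flag,H)$. A query returns either the name and flag of one cell $(b,c)$ or one entry of $H$. A \emph{witness} is a triple $(a,b,c)$ with
\[\flag(b,c)=1\quad\text{and}\quad H(a,\name(b,c))=1.\]
An instance from $\YES$ has no witness.

\begin{lemma}\label{hard}
For large $N$, the acceptance probabilities on $\YES$ and $\NO$ of an algorithm that makes $q\le sh/10$ queries differ by at most $1/10$.
\end{lemma}
\begin{proof}
We may assume that the algorithm is deterministic and repeats no query. Generate its answers on $B\times I$ as follows. Draw a sequence of $q$ uniform names. For each name $e$, draw a sequence of independent flags that equal $1$ with probability $p_e$. Each query to $B\times I$ receives the next name and the next unused flag of that name.

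Some name is drawn more than $s$ times with probability at most $h\binom qs h^{-s}\le h(3/10)^s=o(1)$. Outside this event, the answers are determined by the name sequence and the vectors $f_e\in\{0,1\}^s$ of the first $s$ flags. These data have the same distribution under $\YES$ and $\NO$. Use the same data, and the same $\xi$, in both runs.

Given the data, the rates are independent. We couple the two marks of each name $e$, independently for different names.
\begin{itemize}
\item If $f_e=0$, then $\Pr[p_e=s^{-2}\mid f_e]=(1-s^{-2})^s\Pr[p_e=0\mid f_e]$. Obtain the $\NO$-mark by erasing the $\YES$-mark, if present, with probability $1-(1-s^{-2})^s\le1/s$.
\item If $f_e$ has $j\ge1$ ones, then $e$ has no $\YES$-mark. It has a $\NO$-mark with probability at most
\[\frac{s^{-2j}}{s^{-j}(1-1/s)^s}\le\frac4s.\]
\end{itemize}
Thus, given the data, the $\YES$-marks and $\xi$, the two marks of any name differ with probability at most $4/s$. This conditioning determines the $\YES$-run.

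The two runs agree until a query $(a,e)$ is made for which $\xi(a,e)=1$ and the marks of $e$ differ. In the $\YES$-run, the bit $\xi(a,e)$ of a new query is independent of the earlier answers. So the expected number of queries with $\xi(a,e)=1$ is at most $q/N$. The runs therefore differ with probability at most $4q/(sN)+o(1)<1/10$.
\end{proof}

Call an instance \emph{spread} if, in every row and every column of $B\times I$, the cells with flag $0$ carry at least $h/2$ distinct names. Call $(b,c)$ a \emph{candidate} if $\omega(b,c)<1/s^2$. Under $\NO$, the cell $(b,c)$ of every witness is a candidate.

\begin{lemma}\label{many}
If $C_0$ is large enough, then with probability $1-o(1)-\exp(-\Omega(m))$ an instance from $\NO$ is spread and has at least $m/100$ witnesses with distinct $a$'s and distinct $b$'s.
\end{lemma}
\begin{proof}
Fix a set of at least $h/2$ names. Independently for each cell, with probability at least $1/4$ its name lies in this set and $\omega\ge1/s$. So the instance fails to be spread with probability at most $2N\cdot2^h(3/4)^N=o(1)$.

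Each row contains a candidate with probability at least $N/(2s^2)=m/(2N)$. By the Chernoff bound, at least $m/4$ rows do so, except with probability $\exp(-\Omega(m))$. Take one candidate from each of $\lceil m/4\rceil$ rows, and reveal their names one at a time. When a new name $e$ appears, reveal $p_e$ and $\xi(\cdot,e)$.

We may assume $m\le h$, so each name is new with probability at least $1/2$. A new name has rate $1/s^2$ with probability $1/3$. Independently, with probability at least $1-(1-1/N)^{N/2}>1/3$, we have $\xi(a,e)=1$ for some $a$ not used by a previously selected witness. So each step supplies a suitable witness with conditional probability at least $1/18$. Since $m/72>m/100$, the Chernoff bound completes the proof.
\end{proof}

\subsection{The Multiplication Table}

Let $V'\supseteq I'$ be a second copy of the graph and code of Lemma~\ref{code}, and fix a bijection $\iota:\Sigma\to I'$. Given an instance, choose the following independent random encodings.
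\begin{itemize}
\item For $b\in B$, let $x^b$ be a $t$-layer codeword on $V$ with
\[x^b_c=(\flag(b,c)\cdot\mathbf1,\ \name(b,c))\qquad(c\in I).\]
\item For $a\in A$, let $x^a$ be a one-layer codeword on $V'$ with $x^a_{\iota(\mathbf1,e)}=H(a,e)\cdot\mathbf1$ for $e\in E$, and with value $\mathbf0$ at the other vertices of $I'$.
\end{itemize}

Let $\Phi$ be the set of maps $\phi_{v,\ell}:x\mapsto\ell(x_v)$ on $t$-layer codewords, where $v\in V$ and $\ell\in L$. Equal maps are the same element of $\Phi$. In particular,
\begin{equation}\label{edge}
\phi_{u,\ell_{g,u}}=\phi_{v,\ell_{g,v}}\qquad\text{for every edge }g=uv.
\end{equation}
Define $\Phi'=\{\phi'_{v',\ell}\}$ in the same way for one-layer codewords on $V'$. Let $W$ and $W'$ be copies of $L\times[N]$, and write $\ell_w$ for the first coordinate of $w$. Let $\bar A=\{\bar a:a\in A\}$ be a copy of $A$.

The ground set $S$ is the disjoint union of
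\[\{1,\bot\},\ A,\ \bar A,\ B,\ V,\ V',\ W,\ W',\ \Phi,\ \Phi',\ \Sigma,\ \F^t,\ A\times\F^{14},\ A\times\F,\ I\times L\]
and any number of padding elements. Without padding, $|S|=\Theta(N)$. The element $1$ is an identity. All other products equal $\bot$, except for those below. Here $v\in V$, $c\in I$, $v'\in V'$, $\sigma\in\Sigma$ and $\tau\in\F^{14}$, and the other letters range over the corresponding sets.

The first four rules enforce the code on the rows in $B$:
\begin{align*}
&\text{(R1)}\quad b*v=\begin{cases}\iota(x^b_v)&v\in I,\\ x^b_v&v\notin I,\end{cases}
&&\text{(R2)}\quad v*w=\phi_{v,\ell_w},\\
&\text{(R3)}\quad b*\phi=\phi(x^b),
&&\text{(R4)}\quad \sigma*w=\iota(\sigma)*w=\ell_w(\sigma).
\end{align*}
The next four do the same for the rows in $A$:
\begin{align*}
&\text{(R5)}\quad a*v'=(a,x^a_{v'}),
&&\text{(R6)}\quad v'*w'=\phi'_{v',\ell_{w'}},\\
&\text{(R7)}\quad a*\phi'=(a,\phi'(x^a)),
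&&\text{(R8)}\quad (a,\tau)*w'=(a,\ell_{w'}(\tau)).
\end{align*}
The last five connect the two parts:
\begin{align*}
&\text{(R9)}\quad c*w'=(c,\ell_{w'}),
&&\text{(R10)}\quad b*(c,\ell)=\phi'_{\iota(x^b_c),\ell},\\
&\text{(R11)}\quad a*b=\bar a,
&&\text{(R12)}\quad \bar a*c=(a,\mathbf0)\in A\times\F^{14},\\
&\text{(R13)}\quad \bar a*(c,\ell)=(a,0)\in A\times\F.
\end{align*}
The set $S$ does not depend on the instance, and each cell can be computed from at most one symbol of one encoding.

\begin{lemma}\label{yes}
If the instance has no witness, then $(S,*)$ is a monoid.
\end{lemma}
\begin{proof}
Triples that contain $1$ are associative, so consider the others. A value of one rule is the left factor of a rule only if it lies in $\Sigma$, $I'$, $A\times\F^{14}$ or $\bar A$. It is the right factor of a rule only if it lies in $I'$, $\Phi$, $\Phi'$ or $I\times L$. It follows that both bracketings equal $\bot$ except for the following six kinds of triples, in which $\theta=x^a_{\iota(x^b_c)}$.
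\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
(x,y,z)&(x*y)*z&x*(y*z)\\ \hline
(b,v,w)&\ell_w(x^b_v)&\ell_w(x^b_v)\\
(a,v',w')&(a,\ell_{w'}(x^a_{v'}))&(a,\ell_{w'}(x^a_{v'}))\\
(b,c,w')&\phi'_{\iota(x^b_c),\ell_{w'}}&\phi'_{\iota(x^b_c),\ell_{w'}}\\
(\bar a,c,w')&(a,0)&(a,0)\\
(a,b,c)&(a,\mathbf0)&(a,\theta)\\
(a,b,(c,\ell))&(a,0)&(a,\ell(\theta))
\end{array}
\]
We have $\theta=\mathbf0$ unless $(a,b,c)$ is a witness.
\end{proof}

\subsection{Distance from Semigroups}

We first show that any nearby semigroup must account for all witnesses with a few exceptional elements. For $R_V\subseteq V$, $R_E\subseteq E$ and $b\in B$, put
\[T_b=R_V\cup\{v\in V:\name(x^b_v)\in R_E\}.\]

\begin{lemma}\label{rigid}
There is a constant $C_1$, independent of the padding, with the following property. Suppose the instance is spread, $1\le r\le h/10$, and an associative operation $\circ$ on $S$ differs from $*$ in at most $rN/C_1$ cells. Then there are sets $R_A\subseteq A$, $R_B\subseteq B$, $R_V\subseteq V$ and $R_E\subseteq E$, each of size at most $r$, such that every witness $(a,b,c)$ satisfies
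\[a\in R_A\quad\text{or}\quad b\in R_B\quad\text{or}\quad c\in\cl(T_b).\]
\end{lemma}
\begin{proof}
Call a cell \emph{changed} if $\circ$ and $*$ differ on it. By averaging, there is $i\in[N]$ such that the columns $w_\ell=(\ell,i)\in W$ and $w'_\ell=(\ell,i)\in W'$, for all $\ell\in L$, together contain at most $r/C_1$ changed cells.

Let $R$ consist of all $z\in S$ such that some cell $(z,w_\ell)$ or $(z,w'_\ell)$ is changed, or the row or the column of $z$ has more than $h/10$ changed cells. Then
\[|R|\le\frac r{C_1}+\frac{20rN}{C_1h}=O(r/C_1).\]
Put $R_B=R\cap B$ and $R_V=R\cap V$. Let $R_A$ consist of all $a$ that satisfy one of the following.
\begin{enumerate}
\item[(A1)] $a\in R$, or $(a,\tau)\in R$ for some $\tau\in\F^{14}$.
\item[(A2)] $z\circ w'_\ell\in\{a\}\times\F$ for some $z\in R$ and $\ell\in L$.
\item[(A3)] Some $z\in R$ satisfies $z\circ c=(a,\mathbf0)$ for more than $h/10$ elements $c\in I$.
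\end{enumerate}
Let $R_E$ consist of the names of all $\sigma\in\Sigma$ that satisfy one of the following.
\begin{enumerate}
\item[(E1)] $\sigma\in R$ or $\iota(\sigma)\in\cl(R\cap V')$, where the closure is taken in $V'$.
\item[(E2)] Some $z\in R$ satisfies $z\circ w_\ell=\ell(\sigma)$ for all $\ell$ in some basis of $L$.
\end{enumerate}
Each $z\in R$ contributes at most $1+|L|+10N/h=O(1)$ elements to $R_A$. In (E2), the element $z$ and the basis determine $\sigma$. Together with Lemma~\ref{closure}, this gives $|R_A|,|R_E|=O(|R|)$. Choose $C_1$ so that $R$, $R_A$ and $R_E$ all have size at most $r$.

Suppose that $(a,b,c)$ is a witness with $a\notin R_A$, $b\notin R_B$ and $c\notin\cl(T_b)$. Write $\sigma=x^b_c$. Since $c\notin T_b$, we have $c\notin R$ and $\name(\sigma)\notin R_E$. Since $\cl(T_b)\ne V$, we have $|T_b|\le N/500$. We reach a contradiction after three steps.

\medskip
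\noindent\textbf{Step 1: $b\circ c\in\{\sigma,\iota(\sigma)\}$.} Let
\[X=T_b\cup\bigl\{v\in V:\ b\circ v\notin\{x^b_v,\iota(x^b_v)\}\bigr\}.\]
As $b\notin R$, we have $|X|\le N/500+h/10\le N/100$. It suffices to show that $X$ is $T_b$-supported, since then $X\subseteq\cl(T_b)$ and $c\notin X$.

Suppose some $v\in X\setminus T_b$ has at most four edges into $X$. Then it has at least $14$ edges $g=vu$ with $u\notin X$. For such an edge, put $\ell=\ell_{g,v}$ and $\ell'=\ell_{g,u}$. Neither $u$ nor $v$ is in $R$, so $v\circ w_\ell=u\circ w_{\ell'}$ by (R2) and~\eqref{edge}. Also $b\circ u$ is $x^b_u$ or $\iota(x^b_u)$, and neither of these is in $R$, by (E1). Hence $z=b\circ v$ satisfies
\[z\circ w_\ell=b\circ(v\circ w_\ell)=(b\circ u)\circ w_{\ell'}=\ell'(x^b_u)=\ell(x^b_v).\]
This holds for all $\ell$ in a basis of $L$. If $z\in R$, then $v\in T_b$ by (E2), which is false. So $z*w_\ell=\ell(x^b_v)$ on this basis. The only rule with right factor in $W$ and value in $\F^t$ is (R4). Therefore $z\in\{x^b_v,\iota(x^b_v)\}$, contrary to $v\in X\setminus T_b$.

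\medskip
\noindent\textbf{Step 2: $a\circ\iota(\sigma)=(a,\mathbf1)$.} Let $T=R\cap V'$ and
\[X=T\cup\{v'\in V':a\circ v'\ne a*v'\}.\]
Then $|T|\le N/500$ and $|X|\le N/100$. Suppose some $v'\in X\setminus T$ has at most four edges into $X$. By (A1), no element $(a,\tau)$ lies in $R$. So the computation of Step~1, with (R6) and (R8), shows that $z=a\circ v'$ satisfies
\[z\circ w'_\ell=(a,\ell(x^a_{v'}))\]
for all $\ell$ in a basis of $L$. By (A2), $z\notin R$. The only rule with right factor in $W'$ and value in $A\times\F$ is (R8). Therefore $z=(a,x^a_{v'})=a*v'$, a contradiction.

Thus $X\subseteq\cl(T)$. By (E1), $\iota(\sigma)\notin X$. Since $(a,b,c)$ is a witness, $a\circ\iota(\sigma)=a*\iota(\sigma)=(a,\mathbf1)$.

\medskip
\noindent\textbf{Step 3: $a_1\circ(b\circ c)=(a_1,\mathbf0)$ for every $a_1\in A\setminus R_A$.} Call $(b_1,c_1)\in B\times I$ \emph{usable} if its flag is $0$ and the cells $(b_1,c_1)$ and $(a_1,b_1*c_1)$ are unchanged. For a usable cell,
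\begin{equation}\label{usable}
(a_1\circ b_1)\circ c_1=a_1\circ(b_1\circ c_1)=(a_1,\mathbf0).
\end{equation}
Let $b_1\in B\setminus R$. Its row has at least $h/2$ cells with flag $0$ and distinct names, hence with distinct values $b_1*c_1$. Since $a_1,b_1\notin R$, at least $3h/10$ of them are usable. By~\eqref{usable} and (A3), the element $z=a_1\circ b_1$ is not in $R$. So $z*c_1=(a_1,\mathbf0)$ for some $c_1\in I$. Only (R12) gives such a product. Hence
\[a_1\circ b_1=\bar a_1\qquad\text{for all }b_1\in B\setminus R.\]
Since $c\notin R$, the same count gives at least $3h/10>|R|$ usable cells in column $c$. Choose one, $(b_1,c)$, with $b_1\notin R$. Then
\[a_1\circ(b\circ c)=\bar a_1\circ c=(a_1\circ b_1)\circ c=(a_1,\mathbf0).\]

\medskip
We now combine the steps. If $b\circ c=\iota(\sigma)$, then Steps~2 and~3 contradict each other. Otherwise $b\circ c=\sigma$ by Step~1. Since $a_1*\sigma=\bot$, Step~3 shows that column $\sigma$ has at least $N-r>h/10$ changed cells. So $\sigma\in R$, contrary to $\name(\sigma)\notin R_E$.
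\end{proof}

Next we show that a random instance has no such exceptional sets.

\begin{lemma}\label{far}
For a suitable constant $C_0$ and all large $N$, the following holds with probability at least $9/10$ over an instance from $\NO$ and its encodings. For every amount of padding, each semigroup on $S$ differs from $*$ in $\Omega(mN)=\Omega(N^3/s^2)$ cells.
\end{lemma}
\begin{proof}
Let $r=\lfloor\beta m\rfloor$, where $\beta\le1/3200$ is a small constant chosen below. After choosing $\beta$, we take $C_0$ large enough that $1\le r\le h/10$. Note that $r\le\beta N$.

Fix $R_V$ and $R_E$ of size at most $r$. Call a row $b$ \emph{covered} if it has a candidate $(b,c)$ with $c\in\cl(T_b)$. The set $T_b$ depends only on the last $t-1$ layers of $x^b$. These layers encode the uniformly random names of row $b$. So they are independent uniform elements of $\Code$, independent of $\omega$ and of the corresponding layers of the other rows. Since $\Code$ projects onto each vertex, every $\name(x^b_v)$ is uniform in $E$. Thus
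\[\mathbb E|T_b|\le r+|V|r/h=O(r).\]
By Lemma~\ref{closure}, the rows are covered independently, each with probability at most $C_2r/s^2$ for an absolute constant $C_2$.

Put $j=\lceil m/200\rceil$. If $\beta$ is small enough, the probability that at least $j$ rows are covered is at most
\[\Bigl(\frac{3N}{j}\cdot\frac{C_2r}{s^2}\Bigr)^j\le\Bigl(\frac{600C_2r}{N}\Bigr)^j\le\Bigl(\frac rN\Bigr)^{m/400}.\]
Again for small $\beta$, the number of choices of $(R_V,R_E)$ is at most $(3|V|/r)^{2r}\le(N/r)^{4r}$. So, except with probability $(r/N)^{m/400-4r}\le\beta^{m/800}$, every choice covers fewer than $m/200$ rows.

For large $C_0$ and $N$, this event and the conclusion of Lemma~\ref{many} both hold with probability at least $9/10$. Suppose they hold, and that some semigroup is within $rN/C_1$ cells of $*$. Apply Lemma~\ref{rigid} to the witnesses of Lemma~\ref{many}. At most $r$ of them have $a\in R_A$, at most $r$ have $b\in R_B$, and fewer than $m/200$ have $c\in\cl(T_b)$. This is impossible, since $2r+m/200<m/100$.
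\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{lower}]
Choose the largest $t$ for which the unpadded set $S$ has at most $n$ elements, and pad it to size $n$. Then $N=\Theta(n)$. By Lemma~\ref{far}, there is a constant $\delta>0$ such that, for every admissible $s$, a table built from $\NO$ is at distance at least $\delta n^3/s^2$ from all semigroups with probability at least $9/10$. Put
\[s=\Bigl\lfloor\min\bigl\{\sqrt{\delta n/\epsilon},\ N/C_0\bigr\}\Bigr\rfloor.\]
If $\epsilon_0$ is small and $n_0$ is large, then $s\ge C_0\sqrt N$, so $s$ is admissible. Also $\delta n^3/s^2\ge\epsilon n^2$.

Consider an algorithm as in the theorem that makes $q$ queries. By Lemma~\ref{yes}, it accepts a table built from $\YES$ with probability at least $2/3$. It accepts a table built from $\NO$ with probability at most $1/3+1/10$. By Lemma~\ref{simulate}, it can be simulated with $40q$ queries to the instance. Lemma~\ref{hard} then gives $40q>sh/10$, and so
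\[q=\Omega(sn)=\Omega\bigl(\min\{n^{3/2}/\sqrt\epsilon,\ n^2\}\bigr).\]

It remains to treat the edit distance~\cite{FIS05,LY11}. Here one may also insert or delete an element, with its row and column, at a cost equal to the number of cells created or removed. Suppose that edits of total cost $D\le n^2/2$ turn $(S,*)$ into a semigroup on a set $S^*$. The table has at least $n/2$ rows throughout, so the number $k$ of inserted elements is at most $D/n$.

Extend $*$ to $S\cup S^*$ by padding, and extend the semigroup to $S\cup S^*$ by Lemma~\ref{extend}. The two tables differ in at most $D+(n+k)^2-n^2\le4D$ cells. Lemma~\ref{far} holds for every amount of padding, so on its event $D\ge\delta n^3/(4s^2)$. The argument above therefore applies with $\delta/4$ in place of $\delta$.
\end{proof}

A table that is $\epsilon$-far in the edit distance is also $\epsilon$-far in the Hamming distance. Hence the testers for semigroups and monoids in Theorems~\ref{upper} and~\ref{sub} are optimal for both distances whenever $\epsilon\le\epsilon_0$.

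\end{document}
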